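\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp asymptotics of the Poisson--Boltzmann equation\\ in porous media with arbitrary surface charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Poisson--Boltzmann equation in a periodic pore with imposed surface charge $\sigma$, when the squared ratio $\beta$ of pore size to Debye length is large. Allaire, Dufr\^eche, Mikeli\'c and Piatnitski justified a linear boundary layer for a fixed smooth $\sigma$. We allow every bounded $\sigma$, of any size and sign and with any dependence on $\beta$. We prove that a nonlinear boundary layer approximates the potential with the optimal error $O(\min(\beta^{-1/2},\beta^{-1}\sup|\sigma|))$, with a constant independent of $\sigma$. Up to a term of that size, we bound the error of the classical local Gouy--Chapman profile from above and from below by one explicit functional of the charge. This gives a necessary and sufficient condition for the validity of that profile. Under this condition, we show that the bulk potential is a sum of Yukawa potentials with renormalized charges. The results extend to Dirichlet and Robin boundary conditions.
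\end{abstract}

\section{Introduction}

A charged wall in an electrolyte is screened by a diffuse layer of ions. Gouy and Chapman \cite{Gouy,Chapman} computed this layer for a uniformly charged plane by integrating the Poisson--Boltzmann (PB) equation. The walls of clays and colloids are curved and unevenly charged. When the Debye length is small, it is nevertheless customary to use the planar solution at each point of the wall. The far field is then described by a linear theory with renormalized charges, as in the Derjaguin--Landau--Verwey--Overbeek (DLVO) approach \cite{VO,Alexander,Tellez,Boon}.

Let $\beta$ be the squared ratio of pore size to Debye length, and let $\sigma$ be the surface charge in the reduced units of \cite{ADMP}. For large $\beta$ there are two regimes.
\begin{itemize}
\item If $|\sigma|\ll\sqrt\beta$, the potential is small and the layer is linear to leading order.
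\item If $|\sigma|\gtrsim\sqrt\beta$, the layer is nonlinear. This happens when the pores are enlarged while the physical charge density and the salt concentration are kept fixed. A second thickness appears, the Gouy--Chapman length $1/|\sigma|$. It varies along the wall and can be arbitrarily small compared with the Debye length.
\end{itemize}
The main theorem of Allaire, Dufr\^eche, Mikeli\'c and Piatnitski \cite{ADMP} belongs to the first regime. For a fixed smooth $\sigma$, it justifies the linear layer with errors $O(\beta^{-3/2})$ in $L^1$, $O(\beta^{-5/4})$ in $L^2$ and $O(\beta^{-3/4})$ in $H^1$. A pointwise error $O(\beta^{-1})$ is also proved there. All the constants depend on $\sigma$.

Nonlinear layers with fixed data have a long history \cite{VL,Fife,FT}; see also \cite{Lee} for a Neumann problem in large balls. The closest recent results are those of Lyu and Lin \cite{LL} and of Lee, Moon and Yang \cite{LMY}. They obtain two-term expansions, with a curvature correction and a remainder $o(\beta^{-1/2})$, for Robin data that are fixed and constant on each wall. They also treat nonlocal equations, which we do not. Curvature corrections are known for solutions that blow up on the whole boundary \cite{BM}, and approximate formulas for charged spheres go back to \cite{OHW}. We know of no earlier error estimate that is uniform over all surface charges, and of no characterization of the charges for which the local planar profile is correct. The purpose of this paper is to provide both.

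Section \ref{s:model} presents the model and describes the results. Section \ref{s:prelim} collects facts on the geometry, the planar layer and the existence theory. Section \ref{s:large} proves the error estimate for arbitrary charges. Section \ref{s:local} determines the error of the local profile, and Section \ref{s:bulk} deals with the bulk. Section \ref{s:robin} treats Dirichlet and Robin conditions.

\section{The model and the main results}\label{s:model}

The pore space $Y_F$ is a connected open subset of the torus $\mathbb T^d$, $d\ge2$. As in \cite{ADMP}, its boundary $S\neq\emptyset$ is of class $C^3$. The ions have valences $z_1<\dots<z_N$, with $z_1<0<z_N$, and reference concentrations $n_j^0>0$, with $\sum z_jn_j^0=0$. The potential solves
\begin{equation}\label{PB}
-\Delta\Psi+\beta\Phi(\Psi)=0\ \text{ in }Y_F,\qquad \nabla\Psi\cdot\mathbf n=-\sigma\ \text{ on }S,\qquad \Phi(\Psi)=-\sum_{j=1}^Nz_jn_j^0e^{-z_j\Psi},
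\end{equation}
where $\mathbf n$ is the exterior normal. The charge $\sigma$ is any bounded Borel function, and it may depend on $\beta$. Suprema are taken over all points.

We measure lengths in units of the screening length $\ep=(\beta\Phi'(0))^{-1/2}$. Let $\Omega$ and $\Sigma$ be the periodic lifts of $Y_F$ and $S$ to $\R^d$, dilated by $1/\ep$. Put $u(x)=\Psi(\ep x)$, $g(x)=-\ep\sigma(\ep x)$ and $f=\Phi/\Phi'(0)$. Then
\begin{equation}\label{P}
\Delta u=f(u)\ \text{ in }\Omega,\qquad \p_nu=g\ \text{ on }\Sigma .
\end{equation}
We write $t=t(x)=\dist(x,\Sigma)$ and $t_*=\min(t,1)$, and we let $\bar x$ be a point of $\Sigma$ nearest to $x$. Norms over $Y_F$ always refer to the original variable $y=\ep x$.

Throughout, $\ep\le\ep_0$. The positive constants $\ep_0,\omega_0,\gamma,c,C$ depend only on $Y_F$ and on the electrolyte. \emph{They do not depend on $\beta$ or $\sigma$.} We write $X\asymp X'$ if $cX\le X'\le CX$.

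To describe the planar layers, set
\[
q(u)=\operatorname{sign}(u)\Big(2\int_0^uf\Big)^{1/2},\qquad T(u)=u\exp\int_0^u\Big(\frac1{q(s)}-\frac1s\Big)ds .
\]
By Lemma \ref{l:planar} below, $T$ maps $\R$ onto a \emph{bounded} interval $I=(a_-,a_+)$. With $F=T^{-1}$ and $\Gamma=q\circ F$, the function
\[
P(a,t)=F(ae^{-t}),\qquad a\in I,
\]
solves $P_{tt}=f(P)$ with $-P_t(a,0)=\Gamma(a)$, and it behaves like $ae^{-t}$ at infinity. The \emph{effective charge} and its size are
\[
A=\Gamma^{-1}(g),\qquad \alpha=\sup_\Sigma|A|\asymp\min(1,\ep\sup|\sigma|).
\]
For example, $f=\sinh$ gives $T(u)=4\tanh(u/4)$ and $A=2g/(1+\sqrt{1+g^2/4})$.

Our first result needs no assumption on $\sigma$. Let $w$ solve the PB equation on the product $\Sigma\times(0,\infty)$ with the charge $g$ (problem \eqref{cyl}), and let $\hat w$ be $w$ cut off far from the wall. Theorem \ref{t:all} states that
\[
|u-\hat w|\le C\ep\alpha\,e^{-\gamma t},\qquad \|u-\hat w\|_{L^r(Y_F)}\le C\ep^{1+1/r}\alpha,\qquad \|u-\hat w\|_{H^1(Y_F)}\le C\ep^{1/2}\alpha .
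\]
For a fixed $\sigma$ we have $\alpha=O(\ep)$, and these are the four rates of \cite{ADMP}. Unless $S$ is a minimal surface, they are attained at every amplitude of the charge.

Next we ask when $w$ can be replaced by the \emph{local Gouy--Chapman profile}
\[
u_0(x)=P(A(\bar x),t(x)).
\]
Let $\lambda(a)=\min(1,\dist(a,\p I))$. The local thickness of the layer is $\ell=\lambda(A)\asymp(1+|g|)^{-1}$. For $p,p'\in\Sigma$, let $M_rA(p)$ be the mean of $A$ on $\Sigma\cap B(p,r)$, and define
\begin{equation}\label{E}
\omega=\sup_{|p-p'|\le1}\frac{|A(p')-A(p)|}{\ell(p)+|p-p'|},\qquad m=\sup_{p,\ 0<r\le1}\frac{|M_rA(p)-A(p)|}{\ell(p)+r},\qquad \E=m+\omega^2 .
\end{equation}
Note that $m\le\omega$. Theorems \ref{t:upper} and \ref{t:lower} show that, for every $\sigma$,
\begin{equation}\label{two}
\min\big(1,\sup|u-u_0|\big)+\ep\alpha\ \asymp\ \min(1,\E)+\ep\alpha .
\end{equation}
Thus, as $\beta\to\infty$, \emph{the local profile is uniformly accurate if and only if $\omega\to0$}. For Lipschitz $\sigma$, Lemma \ref{l:planar} gives $\omega\le C\sup|\nabla\sigma|/(\beta+\sigma^2)$. Theorem \ref{t:upper} also identifies the curvature correction.

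Corollary \ref{c:pattern} applies \eqref{two} to $\sigma=\Lambda s$, where $s$ is a fixed pattern with simple zeros and $\Lambda>0$ is arbitrary. If $s$ changes sign, the uniform error is generically of exact order
\[
\Lambda/\beta\ \text{ for }\Lambda\le\beta^{1/2},\qquad \beta^{-1/2}\ \text{ for }\beta^{1/2}\le\Lambda\le\beta^{3/4},\qquad \Lambda^2/\beta^2\ \text{ for }\beta^{3/4}\le\Lambda\le c\beta ,
\]
and it does not tend to zero for larger $\Lambda$. The $L^1$ error is $O(1/\beta)$ for all $\Lambda$.

Finally, Theorem \ref{t:bulk} compares $u$ in the bulk with the superposition of the Yukawa potentials created by the density $2A$. For $\sigma=\Lambda s$ with $s>0$, the \emph{relative} error is $O(\beta^{-1/2})$, uniformly in $\Lambda$, although the potential there is exponentially small.

\section{Geometry, planar layers and existence theory}\label{s:prelim}

\subsection{Geometry of the walls}

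Fix $p\in\Sigma$ and take it as the origin. Near $p$, the surface $\Sigma$ is the graph of a function $\vartheta(\xi)$, $\xi\in\R^{d-1}$, with $\vartheta(0)=0$, $\nabla\vartheta(0)=0$, $|D^2\vartheta|\le C\ep$ and $|D^3\vartheta|\le C\ep^2$. We denote by $(\xi,t)$ the point at distance $t$ from $\Sigma$ on the interior normal through the point of the graph above $\xi$. These are $C^2$ coordinates for $|\xi|,t\le c_0/\ep$, with $c_0$ small and fixed (see \cite[\S14.6]{GT}). We call them the \emph{chart at $p$}.

In this chart the Euclidean metric is $dt^2+\sum K_{ij}d\xi_id\xi_j$, where
\begin{equation}\label{metric}
K(\xi,t)=K(\xi,0)+O(\ep t),\qquad K(\xi,0)=\mathrm{Id}+O(\ep^2|\xi|^2),\qquad \nabla_\xi K=O(\ep^2(|\xi|+t)).
\end{equation}
Put $k=\Delta t|_\Sigma$. Then $k=\ep H$, where $H\in C^1(S)$ is the sum of the principal curvatures of $S$. We have $\p_n=-\p_t$ and
\begin{gather}
\Delta=\p_t^2+(\Delta t)\p_t+\Delta_\xi+\mathcal L,\qquad \mathcal L=\sum e_{ij}\p_{\xi_i}\p_{\xi_j}+\sum e_i\p_{\xi_i},\label{lap}\\
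|e_{ij}|\le C(\ep t+\ep^2|\xi|^2),\qquad |e_i|+|\Delta t-k(p)|\le C\ep^2(|\xi|+t).\notag
\end{gather}
Let $M_r^0$ denote the Lebesgue mean over a ball of radius $r$ in the variable $\xi$. Distances and areas on $\Sigma$ agree with those of the chart up to a factor $1+O(\ep^2(|\xi|+r)^2)$. Therefore
\begin{equation}\label{means}
|M_rA(\xi)-M_r^0A(\xi)|\le C\ep^2\alpha(|\xi|+r)^2 .
\end{equation}

\subsection{The planar layer}

Since $f'$ is a positive combination of exponentials, $|f''|\le Cf'$ and $f'(u)\ge c(1+u^4)$. Hence $f'(u+s)\asymp f'(u)$ for $|s|\le1$. Moreover, for all $u\in\R$ and $s\ge0$,
\begin{equation}\label{mono}
|f(u\pm s)-f(u)|\ge cf'(u)\min(s,1),\qquad |f(u\pm s)-f(u)|\ge c(s+s^5).
\end{equation}

\begin{lemma}\label{l:planar}
The map $T$ is an increasing diffeomorphism of $\R$ onto a bounded interval $I\ni0$, and $\Gamma$ is an increasing diffeomorphism of $I$ onto $\R$. For $v\in I$ and $\lambda=\lambda(v)$,
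\begin{gather}
vF'=\Gamma,\qquad v^2F''+vF'=f(F),\label{Fode}\\
F'\asymp\lambda^{-1},\quad |F''|\le C\lambda^{-2},\quad |F|\le C|v|\log(e/\lambda),\quad f'(F)\asymp\lambda^{-2},\quad |f(F)|\le C|v|\lambda^{-2},\notag\\
|\Gamma|\asymp|v|\lambda^{-1},\quad \Gamma'\asymp\lambda^{-2},\quad |\Gamma''|\le C\lambda^{-3}.\notag
\end{gather}
Furthermore $\lambda(ae^{-t})\asymp\min(1,\lambda(a)+t)$ for $a\in I$ and $t\ge0$.
\end{lemma}

\begin{proof}
The function $q$ is smooth and increasing, with $q'(0)=1$ and $qq'=f$. Also $T'=T/q$ and $T'(0)=1$. This gives \eqref{Fode}.

As $u\to+\infty$ we have $f\asymp f'\asymp e^{|z_1|u}$ and $q\asymp e^{|z_1|u/2}$. The same holds at $-\infty$ with $z_N$. Since $qq''=f'-q'^2$, it follows that, on $\R$,
\begin{equation}\label{q}
q'\asymp1+|q|,\qquad f'\asymp q'^2,\qquad |q''|\le Cq' .
\end{equation}
The function $1/q$ is integrable at $\pm\infty$, so $I$ is bounded. For $u\ge1$ we have $\log(a_+/T(u))=\int_u^\infty ds/q\asymp1/q(u)$, and likewise for $u\le-1$. Thus $1+|q(F(v))|\asymp1/\lambda(v)$.

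Near the ends of $I$, the stated bounds follow from this relation, \eqref{Fode} and \eqref{q}; the bound on $F$ follows by integrating $F'$. On compact subsets of $I$ they follow from smoothness and $F(0)=0$. The last assertion comes from $a_+-ae^{-t}=(a_+-a)e^{-t}+a_+(1-e^{-t})$ for $a\ge0$, and from its analogue for $a\le0$.
\end{proof}

\subsection{Existence and a priori bounds}

Since $f$ is increasing, testing with the positive part of a difference gives the comparison principle for weak sub- and supersolutions. A $C^2$ function with normal derivative $\sup|g|$, plus a large constant, is a supersolution of \eqref{P}. A subsolution is built in the same way. Hence \eqref{P} has a unique bounded periodic weak solution. By elliptic regularity it is smooth in $\Omega$ and continuous on $\overline\Omega$.

The next lemma uses the barrier argument of Keller and Osserman \cite{Keller,Osserman}.

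\begin{lemma}\label{l:KO}
Let $Z(s)=(\sinh s)^{-1/2}$. There is $\gamma_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] Every bounded solution of $\Delta u=f(u)$ in $\Omega$ satisfies $|u|\le Z(\gamma_0t)$.
\item[(ii)] Let $u$ and $u^\sharp$ solve \eqref{P} with data that coincide for $|\xi|<L\le c_0/\ep$ in some chart. Then $|u-u^\sharp|\le Z(\gamma_0L/2)$ at the points $(0,t)$ with $t\le L/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Z''=\frac14Z+\frac34Z^5$ and $|Z'(s)|/s\le C(Z+Z^5)$. Suppose that a function $s(x)$ satisfies $0<s\le L$, $|\nabla s|\le C$ and $|\Delta s|\le C/L$. Then $\Delta[Z(\gamma_0s)]\le C\gamma_0^2(Z+Z^5)$. By \eqref{mono}, for small $\gamma_0$, adding $Z(\gamma_0s)$ to a solution gives a supersolution, and subtracting it gives a subsolution. Both are infinite where $s=0$.

For (i) at a point $x_0$, compare $u$ with $\pm Z(\gamma_0s)$, taking $L=t(x_0)$ and $s=(L^2-|x-x_0|^2)/L$. For (ii), compare $u$ with $u^\sharp\pm Z(\gamma_0s)$, taking $s=(L^2-|\xi|^2-t^2)/L$ and noting that $\p_ns=0$ on $\Sigma$.
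\end{proof}

\section{The limit of large $\beta$ for an arbitrary charge}\label{s:large}

\subsection{Formal asymptotics}

Neglecting the dependence of the metric \eqref{metric} on $t$ leads to the boundary layer problem
\begin{equation}\label{cyl}
w_{tt}+\Delta_\Sigma w=f(w)\ \text{ in }\Sigma\times(0,\infty),\qquad -w_t=g\ \text{ at }t=0,
\end{equation}
where $\Delta_\Sigma$ is the Laplace--Beltrami operator. The functions $P(\inf A,t)$ and $P(\sup A,t)$ are a subsolution and a supersolution. So \eqref{cyl} has a periodic solution between them, and it is the only bounded one because $\inf f'>0$. At each point, $w=P(a',t)$ for some $a'\in I$ with $|a'|\le\alpha$. Lemma \ref{l:planar} and the interior gradient estimate on balls of radius $t_*/2$ then give
\begin{equation}\label{wb}
|w|+t_*|\nabla w|\le C\alpha e^{-t}\log(e/t_*),\qquad |f(w)|\le C\alpha e^{-t}f'(w),\qquad f'(w)\le Ct_*^{-2}.
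\end{equation}
We set $\hat w(x)=\chi(\ep t)\,w(\bar x,t)$, where the fixed cutoff $\chi$ equals $1$ near $0$ and is supported in $[0,c_0)$.

Neglecting $\Delta_\Sigma w$ as well gives $u_0$. The term $(\Delta t)\p_t$ in \eqref{lap} then calls for the corrected profile
\begin{equation}\label{u1}
u_1=u_0+k(\bar x)\,Q(A(\bar x),t),\qquad Q_{tt}-f'(P)Q=-P_t,\quad Q_t(a,0)=0,\quad Q(a,\infty)=0 .
\end{equation}
The same differential equation appears in \cite{LL,LMY}. We need bounds on $Q$ that remain valid as $a$ approaches $\p I$.

\begin{lemma}\label{l:Q}
Let $j(u)=q(u)^{-2}\int_0^uq$. The solution of the problem for $Q$ is
\begin{equation}\label{Q}
Q(a,t)=-\Gamma(ae^{-t})\,\theta(a,t),\qquad \theta(a,t)=\frac{j}{q'}(F(a))+\int_0^tj(P(a,s))\,ds .
\end{equation}
With $\lambda=\lambda(ae^{-t})$, it satisfies
\[
|Q|+\lambda|Q_t|\le C|a|e^{-t/2},\qquad \lambda|Q_a|\le Ce^{-t/2},\qquad |Q|\ge c|a|\ \text{ for }1\le t\le2 .
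\]
\end{lemma}

\begin{proof}
We have $Q=P_t\theta$ and $P_t^2\theta_t=\int_0^Pq$. For $a\ne0$ it follows that $Q_{tt}-f'(P)Q=(P_t^2\theta_t)_t/P_t=-P_t$. Also $Q_t=f(P)\theta-q(P)j(P)$, which vanishes at $t=0$.

The function $j$ is smooth and positive. The exponential growth of $q$ gives $j\asymp1/q'$ and $|j'|\le C/q'$. Hence $j\circ F\asymp\lambda$ and $|(j\circ F)'|\le C$. With \eqref{q} we get $0<\theta\le C(1+t)\lambda$ and $|\theta_a|\le C$, and also $\theta\ge c$ for $t\ge1$. The bounds now follow from Lemma \ref{l:planar}.
\end{proof}

\subsection{From local to global estimates}

Put $t_\ep=8\log(1/\ep)$. Let $x_0\in\overline\Omega$ with $t_0=t(x_0)\le t_\ep$, and let $0<\rho\le1$. In the chart at $\bar x_0$, define
\[
\Theta=1-16\rho^{-2}\big(|\xi|^2+(t-t_0-\rho/8)^2\big),\qquad \D=\D(x_0,\rho)=\{t\ge0,\ \Theta>0\}.
\]
Then $\D\subset B(x_0,1)$, and
\begin{equation}\label{bump}
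\Theta(x_0)=\tfrac34,\qquad |\Delta\Theta|\le C\rho^{-2}\ \text{ in }\D,\qquad \p_n\Theta\le-4/\rho\ \text{ on }\D\cap\Sigma .
\end{equation}
The next result shows that it suffices to build an approximate solution in each $\D$ separately, at a scale $\rho$ that may depend on the point.

\begin{proposition}\label{p:loc}
Given $c_*>0$, there are $\eta_0,\gamma,C>0$ such that the following holds. Let $0<\eta\le\eta_0$, and let $\hat u$ be a bounded function on $\overline\Omega$ with $|\hat u|\le\eta e^{-t/4}$ for $t\ge t_\ep-1$. Suppose that for each $x_0$ with $t_0\le t_\ep$ there are $\rho\in(0,1]$ and a bounded continuous $W\in H^1(\D)$ such that, with $\eta'=\eta e^{-t_0/4}$,
\begin{gather}
|W-\hat u|\le\eta',\qquad |\Delta W-f(W)|\le\eta'f'(W),\qquad f'(W)\ge c_*\rho^{-2}\quad\text{in }\D,\label{h1}\\
|\p_nW-g|\le\eta'/\rho\quad\text{on }\D\cap\Sigma,\label{h2}
\end{gather}
the derivatives being understood in the weak sense. Then $|u-\hat u|\le C\eta e^{-\gamma t}$ in $\overline\Omega$.
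\end{proposition}

\begin{proof}
Let $z=u-\hat u$. Fix $x_0$, let $\mu$ be the supremum of $|z|$ on $\overline\Omega\cap B(x_0,1)$, and put $\mu_1=\min(\mu,1)$. We claim that, for some $c_1\in(0,1)$,
\begin{equation}\label{step}
|z(x_0)|\le\mu-c_1\mu_1+C\eta' .
\end{equation}
This is trivial if $\mu_1\le C_1\eta'$. So assume $\mu_1>C_1\eta'$, where the large constant $C_1$ is chosen below.

Let $t_0\le t_\ep$, and consider
\[
U=W+\eta'+\mu-c_2\mu_1\Theta,\qquad 0<c_2\le\tfrac12 .
\]
Since $U-W\ge\mu_1/2$, the estimates \eqref{mono}, \eqref{bump}, \eqref{h1} and \eqref{h2} give
\[
\Delta U-f(U)\le f'(W)\,(\eta'+Cc_2\mu_1-c\mu_1),\qquad \p_nU-g\ge(4c_2\mu_1-\eta')/\rho .
\]
Choose first $c_2$ small and then $C_1$ large. Then $U$ is a supersolution. Moreover $u-U\le c_2\mu_1\Theta$ in $\D$, so $(u-U)^+$ vanishes on the part of $\p\D$ where $\Theta=0$. By comparison, $u\le U$ in $\D$. At $x_0$ this yields $z(x_0)\le\mu-\frac34c_2\mu_1+2\eta'$. The lower bound is symmetric.

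If $t_0>t_\ep$, the same argument applies in $B(x_0,1)$, with $W=0$, $\rho=1$, $\Theta=1-|x-x_0|^2$, and $2\eta'$ in place of $\eta'$. This proves \eqref{step}.

The function $\mu\mapsto\mu-c_1\min(\mu,1)$ is increasing, and $\sup|z|$ is finite. Taking the supremum over $x_0$ in \eqref{step} gives $\min(1,\sup|z|)\le C\eta$. For small $\eta_0$ we deduce $\sup|z|\le1$, so that $\mu_1=\mu$ everywhere.

Now let $\gamma\le1/4$ and $\mathcal M=\sup e^{\gamma t}|z|$. This number is finite because $t$ is bounded. By \eqref{step}, $\mathcal M\le(1-c_1)e^\gamma\mathcal M+C\eta$. It remains to choose $\gamma$ with $(1-c_1)e^\gamma<1$.
\end{proof}

\subsection{Rigorous error estimate}

\begin{theorem}\label{t:all}
For every bounded $\sigma$ and every $1\le r\le\infty$,
\[
|u-\hat w|\le C\ep\alpha\,e^{-\gamma t}\ \text{ in }\overline\Omega,\qquad \|u-\hat w\|_{L^r(Y_F)}\le C\ep^{1+1/r}\alpha,\qquad \|u-\hat w\|_{H^1(Y_F)}\le C\ep^{1/2}\alpha .
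\]
\end{theorem}

\begin{proof}
By \eqref{metric}, the Euclidean metric and volume element differ from those of the product $\Sigma\times(0,\infty)$ by factors $1+O(\ep t)$. The two agree on $\Sigma$. So the weak form of \eqref{cyl} gives, for periodic $\varphi\in H^1$ and with integrals over one period,
\begin{equation}\label{weak}
\int_\Omega\big(\nabla\hat w\cdot\nabla\varphi+f(\hat w)\varphi\big)-\int_\Sigma g\varphi=\int_\Omega\big(\mathbf r_1\cdot\nabla\varphi+r_0\varphi\big).
\end{equation}
Where the cutoff equals $1$, we have $|\mathbf r_1|\le C\ep t|\nabla w|$ and $|r_0|\le C\ep t|f(w)|$. Elsewhere $t\ge c/\ep$, and both remainders are $O(\alpha e^{-t})$. By \eqref{wb},
\begin{equation}\label{rem}
|\mathbf r_1|\le C\ep\alpha\,e^{-t/2}\log(e/t_*),\qquad |r_0|\le C\ep\alpha\,e^{-t/2}\,t_*f'(\hat w).
\end{equation}
The remainder $r_0$ need not be bounded uniformly in $\sigma$, but it is small compared with $f'(\hat w)$. This is all that \eqref{h1} requires.

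Let $t_0\le t_\ep$ and $\D=\D(x_0,1)$. Let $\psi\in H^1(\D)$ vanish where $\Theta=0$ and satisfy $\int_\D\nabla\psi\cdot\nabla\varphi=\int_\D\mathbf r_1\cdot\nabla\varphi$ for all $\varphi$ of the same kind. After even reflection across $t=0$ in the chart, this is a Dirichlet problem for a uniformly elliptic equation in divergence form. The De Giorgi--Moser estimates \cite[Theorems 8.16 and 8.24]{GT} show that $\psi$ is continuous in $\D$ and that
\[
|\psi|\le C\|\mathbf r_1\|_{L^{2d}(\D)}\le C\ep\alpha\,e^{-t_0/2}.
\]
By \eqref{weak}, the function $W=\hat w-\psi$ satisfies $\Delta W=f(\hat w)-r_0$ and $\p_nW=g$. Hence
\[
|\Delta W-f(W)|\le|r_0|+Cf'(W)|\psi|\le C\ep\alpha\,e^{-t_0/2}f'(W).
\]
Thus Proposition \ref{p:loc} applies with $\hat u=\hat w$, $\rho=1$ and $\eta=C\ep\alpha$; the condition for $t\ge t_\ep-1$ follows from \eqref{wb}. This proves the pointwise estimate, and integration gives the $L^r$ estimate.

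Finally, subtract \eqref{weak} from the weak form of \eqref{P} and take $\varphi=z=u-\hat w$. Since $|z|\le1$, \eqref{mono} and Young's inequality give
\[
\int_\Omega|\nabla z|^2\le C\int_\Omega\Big(|\mathbf r_1|^2+\frac{r_0^2}{f'(\hat w)}\Big)\le C\ep^2\alpha^2\,\ep^{1-d}.
\]
The last step uses \eqref{rem} and $t_*^2f'(\hat w)\le C$. Returning to the variable $y$ multiplies the left-hand side by $\ep^{d-2}$.
\end{proof}

\section{Validity of the local Gouy--Chapman profile}\label{s:local}

\subsection{Upper bound}

The function $A$ need not be continuous, so we smooth it at the local scale. Fix a smooth radial probability density $\phi$ on $\R^{d-1}$ supported in $|\xi|<1/4$, and put $\phi_\rho=\rho^{1-d}\phi(\cdot/\rho)$.

\begin{lemma}\label{l:moll}
Let $0<\rho\le1$, and let $\tilde A=\phi_\rho*A$ in a chart. At every point with $|\xi|\le\ep^{-1/2}$ and $\ell(\xi)\le2\rho$,
\begin{align*}
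|\tilde A-A|+\rho|\nabla\tilde A|+\rho^2|D^2\tilde A|&\le C\omega\rho,\\
|\tilde A-A|+\rho^2|\Delta_\xi\tilde A|&\le Cm\rho+C\ep^2\alpha(|\xi|+\rho)^2 .
\end{align*}
\end{lemma}

\begin{proof}
Each quantity to be estimated has the form $\int\psi(\xi-\xi')(A(\xi')-A(\xi))\,d\xi'$, where $\psi$ is $\phi_\rho$ or one of its derivatives. The first line follows from $|A(\xi')-A(\xi)|\le3\omega\rho$.

The kernels $\phi_\rho$ and $\Delta\phi_\rho$ are radial. For them the integral equals
\[
-\int_0^{\rho/4}\psi'(r)\,|B_r|\,\big(M_r^0A(\xi)-A(\xi)\big)\,dr,
\]
where $|B_r|$ is the volume of a ball in $\R^{d-1}$. The second line follows from \eqref{E} and \eqref{means}.
\end{proof}

\begin{theorem}\label{t:upper}
If $\omega\le\omega_0$, then in $\overline\Omega$
\begin{align}
|u-u_1|&\le C(\E+\ep\omega+\ep^2\alpha)\,e^{-\gamma t},\label{up1}\\
|u-u_0|&\le C(\E+\ep\alpha)\,e^{-\gamma t}.\label{up0}
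\end{align}
\end{theorem}

\begin{proof}
We apply Proposition \ref{p:loc} with $\hat u=u_1$ and with $\eta$ a large multiple of $\eta_1=\E+\ep\omega+\ep^2\alpha$. For $t\ge t_\ep-1$ we have $|u_1|\le C\alpha e^{-t/2}\le C\ep^2\alpha e^{-t/4}$, as required.

Let $t_0\le t_\ep$. Put $a=A(\bar x_0)$, $k_0=k(\bar x_0)$ and $\rho=\min(1,\lambda(a)+t_0)$. In $\D=\D(x_0,\rho)$ we have $t_0-\rho/8\le t\le t_0+\rho$, and therefore $\lambda(ae^{-t})\asymp\rho$. For $|\xi|\le\rho/2$ we have $|A-a|\le2\omega\rho$. Since $\lambda$ is $1$-Lipschitz and $\omega_0$ is small, it follows that $\ell\le2\rho$ there, and that in $\D$
\begin{equation}\label{scale}
\lambda(a'e^{-t})\asymp\rho\qquad\text{for all }a'\in I\text{ with }|a'-a|\le2\omega\rho .
\end{equation}
This covers the values of $A$ and of $\tilde A=\phi_\rho*A$. We take
\[
W=\tilde P+k_0Q^0,\qquad\text{where}\quad \tilde P=P(\tilde A(\xi),t),\quad P^0=P(a,t),\quad Q^0=Q(a,t).
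\]
The estimates below use \eqref{scale} and Lemmas \ref{l:planar}, \ref{l:Q} and \ref{l:moll}. We write $e_0=e^{-t_0/4}$, which absorbs the factors $(1+t)e^{-t/2}$.

First, $|W-P^0|\le C(\omega+\ep)\le1$, so $f'(W)\asymp\rho^{-2}$. Next,
\[
|\tilde P-u_0|\le C\rho^{-1}|\tilde A-A|\,e_0\le C(m+\ep^2\alpha)e_0,\qquad |k_0Q^0-kQ(A,t)|\le C(\ep^2\alpha+\ep\omega)e_0 .
\]
Hence $|W-u_1|\le C\eta_1e_0$. If $\D$ meets $\Sigma$, then $t_0\le1$, and on $\D\cap\Sigma$
\[
|\p_nW-g|=|\Gamma(\tilde A)-\Gamma(A)|\le C\rho^{-2}|\tilde A-A|\le C\eta_1e_0/\rho .
\]
Finally, \eqref{lap} and the equations for $P$ and $Q$ give
\begin{multline*}
\Delta W-f(W)=\Delta_\xi\tilde P+\mathcal L\tilde P+\big[(\Delta t)\tilde P_t-k_0P^0_t\big]+k_0(\Delta t)Q^0_t\\
+\big[f(\tilde P)+k_0f'(P^0)Q^0-f(\tilde P+k_0Q^0)\big].
\end{multline*}
The first term is $\Delta_\xi\tilde P=F'e^{-t}\Delta_\xi\tilde A+F''e^{-2t}|\nabla\tilde A|^2$. The five terms are bounded by $Ce_0\rho^{-2}$ times, respectively,
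\[
m+\ep^2\alpha+\omega^2,\qquad \ep\omega,\qquad \ep^2\alpha+\ep\omega,\qquad \ep^2\alpha,\qquad \ep\alpha(\omega+\ep\alpha).
\]
For the third term we used $|\Delta t-k_0|\le C\ep^2(1+t)$ and $|\tilde P_t-P^0_t|\le C\omega e^{-t}/\rho$. For the fifth we used $|f''|\le Cf'$ and $|\tilde P-P^0|\le C\omega$. Since $\alpha\le C$, we get $|\Delta W-f(W)|\le C\eta_1e_0f'(W)$. This proves \eqref{up1}.

If $\alpha$ is small, then $\ell\ge c$, and so $\omega\le C\alpha$. Otherwise $\omega\le\omega_0\le C\alpha$. Since $|u_1-u_0|\le C\ep\alpha e^{-t/2}$, \eqref{up0} follows.
\end{proof}

\begin{remark}[Optimality of Theorem \ref{t:all}]\rm
For a constant $\sigma$ we have $w=u_0$ and $\E=\omega=0$. Then \eqref{up1} gives $u-\hat w=\ep HQ+O(\ep^2\alpha e^{-\gamma t})$ for $t\le t_\ep$. Suppose $H\not\equiv0$. By Lemma \ref{l:Q}, over an open part of $S$ the difference $u-\hat w$ has size $\ep\alpha$ for $1\le t\le2$. It falls below half of that size at a bounded value of $t$. So the $L^r$ and $H^1$ rates of Theorem \ref{t:all} are attained, whatever the value of the constant $\sigma$.
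\end{remark}

\subsection{Lower bound}

We use a gradient bound of Glaeser type (compare \cite{LN}). If $V\ge0$ and $|\Delta V|\le\kappa$ in a ball $B_L$ centred at $0$, then
\begin{equation}\label{Gl}
|\nabla V|\le C\big(V(0)/L+\kappa L\big)\quad\text{in }B_{L/2}.
\end{equation}
Indeed, let $V_1$ be the harmonic function with the boundary values of $V$. Then $|V-V_1|\le\kappa L^2$ in $B_L$, and $|\nabla(V-V_1)|\le C\kappa L$ in $B_{L/2}$. Harnack's inequality for $V_1\ge0$ concludes.

\begin{theorem}\label{t:lower}
For every bounded $\sigma$, with $D=\sup|u-u_0|$,
\[
\min(1,\E)\le C(D+\ep\alpha).
\]
Consequently \eqref{two} holds.
\end{theorem}

\begin{proof}
Put $\delta=D+\ep\alpha$. We may assume that $\alpha>0$ and that $\delta$ is small. Fix $p\in\Sigma$ and $0<r\le1$, and put $a=A(p)$ and $\rho=\lambda(a)+r\le2$. We assume $a\ge0$, the other case being symmetric.

Let $\chi_\rho(t)=\rho^{-1}\chi_1(t/\rho)$, where $\chi_1$ is a fixed smooth probability density supported in $(1,2)$. In the chart at $p$, define
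\[
\bar u(\xi)=\int u(\xi,t)\chi_\rho(t)\,dt,\qquad \bar P(a')=\int P(a',t)\chi_\rho(t)\,dt .
\]
Then $|\bar u-\bar P(A)|\le D$. By Lemma \ref{l:planar},
\begin{equation}\label{Pbar}
0<\bar P'\le C/\rho\ \text{ and }\ |\bar P''|\le C/\rho^2\ \text{ on }I,\qquad \bar P'(a')\ge c/\rho\ \text{ if }|a'-a|\le\rho .
\end{equation}

\emph{Step 1: $\bar u$ is almost harmonic.} We claim that
\begin{equation}\label{harm}
|\Delta_\xi\bar u|\le C\delta\rho^{-2}\qquad\text{for }|\xi|\le4\rho\ep^{-1/2}.
\end{equation}
Where $t\ge\rho/2$, we have $f'(u)\le Cf'(u_0)\le C\rho^{-2}$ and $|u|\le C(\alpha+D)/\rho$. We apply the interior gradient estimate to $\Delta u=f(u)$, and then to $\Delta\p_iu=f'(u)\p_iu$. This gives
\[
|\nabla u|+\rho|D^2u|\le C(\alpha+D)\rho^{-2}\qquad\text{for }\rho\le t\le2\rho .
\]
In the region considered, $|e_{ij}|\le C\ep\rho$ and $|e_i|+|\Delta t|\le C\ep$. Hence $|(\Delta t)u_t+\mathcal Lu|\le C\delta\rho^{-2}$. Moreover $\p_t^2u_0=f(u_0)$ for each fixed $\xi$, so
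\[
\int(u_{tt}-f(u))\chi_\rho\,dt=\int(u-u_0)\chi_\rho''\,dt-\int(f(u)-f(u_0))\chi_\rho\,dt=O(D\rho^{-2}).
\]
Integrating the equation against $\chi_\rho$ and using \eqref{lap} proves \eqref{harm}.

\emph{Step 2: the oscillation of $A$.} The function $V=\bar P(\sup A)+D-\bar u$ is nonnegative. We claim that $\sup A-a\le C\alpha\lambda(a)$. If $\alpha\le a_+/2$, this holds because $\lambda(a)\ge c$. Otherwise it holds because $a_+-a\le C\lambda(a)$. By \eqref{Pbar}, it follows that $V(0)\le C\alpha+2D$.

Put $R=\max(1,\sqrt{\alpha/\delta})$, so that $R\le\ep^{-1/2}$. Apply \eqref{Gl} with $L=4R\rho$. For $|\xi|\le\rho$ we obtain
\[
\rho|\nabla\bar u|\le C\big((\alpha+\delta)/R+\delta R\big)\le C\sqrt\delta .
\]
Therefore $|\bar P(A)-\bar P(a)|\le C\sqrt\delta$ for $|\xi|\le\rho$. Since $\delta$ is small, \eqref{Pbar} implies
\begin{equation}\label{osc}
|A-a|\le C\sqrt\delta\,\rho\qquad\text{for }|\xi|\le\rho .
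\end{equation}
As $p$ and $r$ are arbitrary, $\omega^2\le C\delta$.

\emph{Step 3: the means of $A$.} By \eqref{harm}, $|M_r^0\bar u(0)-\bar u(0)|\le C\delta$. By Taylor's formula, \eqref{Pbar} and \eqref{osc},
\[
\bar u-\bar u(0)=\bar P'(a)(A-a)+O(\delta)\qquad\text{for }|\xi|\le\rho .
\]
Averaging gives $|M_r^0A(0)-a|\le C\delta\rho$. With \eqref{means}, we conclude that $m\le C\delta$.

This proves the lower bound in \eqref{two}. The upper bound is \eqref{up0} if $\omega\le\omega_0$, and it is trivial if $\omega>\omega_0$.
\end{proof}

\subsection{A fixed charge pattern of arbitrary amplitude}

\begin{corollary}\label{c:pattern}
Let $\sigma=\Lambda s$ with $\Lambda>0$, where $s\in C^2(S)$ and $\nabla s\neq0$ wherever $s=0$. Let the constants, including $\ep_0$, depend on $s$ but not on $\Lambda$.
\begin{enumerate}
\item[(i)] If $s$ has no zero, or if $\ep\Lambda\le1$, then $|u-u_1|\le C\ep^2\alpha\,e^{-\gamma t}$.
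\item[(ii)] For all $\Lambda$, we have $\|u-u_0\|_{L^1(Y_F)}\le C\ep^2\alpha$.
\item[(iii)] Suppose $Hs\not\equiv0$. If $s$ has no zero, then $D\asymp\ep\alpha$. Otherwise $\min(1,D)\asymp\ep\alpha+\min(1,\ep^2\Lambda)^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\tau=\ep^2\Lambda$. In the charts, $|\nabla g|\le C\tau$ and $|D^2g|\le C\ep\tau$. By Lemma \ref{l:planar},
\begin{equation}\label{dA}
|\nabla A|\le\frac{C\tau}{(1+|g|)^2},\qquad |D^2A|\le\frac{C\tau^2}{(1+|g|)^3}+\frac{C\ep\tau}{(1+|g|)^2}.
\end{equation}
For any $C^2$ effective charge, Taylor's formula and \eqref{means} give
\begin{equation}\label{smooth}
\omega\le C\sup|\nabla A|,\qquad m\le C\sup|D^2A|+C\ep^2\alpha .
\end{equation}
In the cases of (i), \eqref{dA} yields $|\nabla A|\le C\ep\alpha$ and $|D^2A|\le C\ep^2\alpha$. So (i) follows from \eqref{up1}. Assertions (ii) and (iii) then follow from Lemma \ref{l:Q}, because $|A|\asymp\alpha$ at any fixed point where $s\neq0$.

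It remains to consider the case where $s$ has zeros and $\ep\Lambda>1$. Then $\alpha\asymp1$ and $\tau>\ep$. Let $L(p)\le C/\ep$ be the distance from $p\in\Sigma$ to $\{g=0\}$. We claim that, for some large $L_0$,
\begin{equation}\label{away}
|u-u_1|\le CL(\bar x)^{-2}e^{-\gamma t}\qquad\text{if }L(\bar x)\ge L_0 .
\end{equation}
Let $p=\bar x$, $L=L(p)$ and $L'=c_3L$, with $c_3$ small. Since the zeros are simple, $|g|\ge c\tau L$ for $|\xi|\le2L'$ in the chart at $p$. There \eqref{dA} gives $|\nabla A|\le C/L$ and $|D^2A|\le C/L^2$.

Let $\chi_2$ be a cutoff with values in $[0,1]$, equal to $1$ for $|\xi|\le1$ and supported in $|\xi|<2$. Define the periodic effective charge
\[
A^\sharp=A(p)+\chi_2(\xi/L')\,(A-A(p)),
\]
equal to $A(p)$ outside the chart. It satisfies the same derivative bounds on all of $\Sigma$. By \eqref{smooth} and \eqref{up1}, the solution $u^\sharp$ with charge $\Gamma(A^\sharp)$ satisfies $|u^\sharp-u_1|\le CL^{-2}e^{-\gamma t}$ at $x$. If $t\le L'/2$, Lemma \ref{l:KO}(ii) gives $|u-u^\sharp|\le Ce^{-cL}$ at $x$. If $t>L'/2$, Lemma \ref{l:KO}(i) gives $|u|+|u_1|\le Ce^{-ct}$. After decreasing $\gamma$, we obtain \eqref{away} in both cases.

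Where $L(\bar x)<L_0$, we use $|u|+|u_1|\le Ct^{-1/2}e^{-ct}$, again by Lemma \ref{l:KO}(i). The zeros of $s$ form a compact hypersurface of $S$. Therefore
\[
\|u-u_1\|_{L^1(Y_F)}\le C\ep\int_S(1+L)^{-2}\,dS+Ce^{-c/\ep}\le C\ep^2 ,
\]
and (ii) follows from Lemma \ref{l:Q}.

By \eqref{dA} and \eqref{smooth}, $\E\le C\tau^2$. Taking for $p$ a zero of $g$ in \eqref{E} gives $\omega\ge c\min(1,\tau)$. So \eqref{two} reads $\min(1,D)+\ep\asymp\min(1,\tau)^2+\ep$. At a fixed point of $S$ where $Hs\ne0$ we have $L\asymp1/\ep$. There \eqref{away} and Lemma \ref{l:Q} give $D\ge c\ep$. This proves (iii).
\end{proof}

\section{The bulk potential and the superposition of effective charges}\label{s:bulk}

The factor $e^{-\gamma t}$ in the preceding estimates is much larger than $u$ in the bulk, where several walls may contribute. We now give an estimate at the true size of the solution. Let $G$ be the decaying fundamental solution of $-\Delta+1$ in $\R^d$, and set
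\[
v(x)=2\int_\Sigma G(x-p)A(p)\,dS_p,\qquad h(x)=2\int_\Sigma G(x-p)\,dS_p .
\]
The integrals are over the whole periodic surface. Both functions are annihilated by $-\Delta+1$ in $\Omega$.

For $|x|\ge1/2$ we have $G\asymp|x|^{(1-d)/2}e^{-|x|}$ and $|\nabla G|\le CG$. Each unit cube contains a bounded area of $\Sigma$. Hence, for $t\ge1$,
\begin{equation}\label{h}
ce^{-9t/8}\le h\le Ce^{-7t/8},\qquad |v|+|\nabla v|\le C\alpha h .
\end{equation}
We also use the flat formulas
\begin{equation}\label{flat}
2\int_{\R^{d-1}}G(\xi,t)\,d\xi=e^{-t},\qquad \int_{\R^{d-1}}(1+|\xi|^2)G(\xi,t)\,d\xi\le Ce^{-3t/4}\qquad(t\ge1).
\end{equation}

\begin{theorem}\label{t:bulk}
There is a constant $t_1$ such that, if $\omega\le\omega_0$, then
\[
|u-F(v)|\le C(\E+\ep\alpha)\,h\qquad\text{for }t\ge t_1 .
\]
In particular, if $\sigma=\Lambda s$ with $0<s\in C^2(S)$, then $u=v\,(1+O(\ep))$ for $t\ge2\log(1/\ep)$, uniformly in $\Lambda>0$.
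\end{theorem}

\begin{proof}
Put $\delta=\E+\ep\alpha$.

\emph{Step 1.} We show that
\begin{equation}\label{v1}
|v(x)-A(\bar x)e^{-t}|\le C\delta e^{-3t/4}\qquad\text{for }1\le t\le t_\ep+1 .
\end{equation}
We work in the chart at $\bar x$. Restricting the integral for $v$, or those in \eqref{flat}, to the disc $|\xi|<\ep^{-1/4}$ produces a relative factor $O(e^{-c\ep^{-1/4}})$ in front of $\alpha$, which is negligible compared with $\ep e^{-t}$. On the disc, $|\vartheta|\le C\ep|\xi|^2\le1/2$. By \eqref{flat}, replacing the graph by its tangent plane costs at most $C\ep\alpha e^{-3t/4}$.

Let $\tilde A=\phi*A$. Lemma \ref{l:moll} with $\rho=1$ gives $|\tilde A-A|+|\Delta_\xi\tilde A|\le C\delta$ on the disc. So the mean of $\tilde A$ on the sphere $|\xi|=r$ differs from $A(\bar x)$ by at most $C\delta(1+r^2)$. Since $G(\xi,t)$ is radial in $\xi$, \eqref{v1} follows from \eqref{flat}.

\emph{Step 2.} We show that
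\begin{equation}\label{v2}
\big||\nabla v|^2-v^2\big|\le C\delta e^{-3t/2}\qquad\text{for }t\ge2 .
\end{equation}
For $t\ge t_\ep$ this follows from \eqref{h}, because $e^{-t/4}\le\ep^2$.

For $2\le t\le t_\ep$, consider $\tilde v=\tilde A(\xi)e^{-t}$ on $B(x,1)$. Recall that $\omega\le C\alpha$. By \eqref{lap}, \eqref{v1} and Lemma \ref{l:moll},
\[
|\Delta\tilde v-\tilde v|+|v-\tilde v|\le C\delta e^{-3t/4}.
\]
The interior gradient estimate gives $|\nabla(v-\tilde v)(x)|\le C\delta e^{-3t/4}$. Also $0\le|\nabla\tilde v|^2-\tilde v^2\le C\omega^2e^{-2t}$ and $|\nabla\tilde v|\le Ce^{-t}$. These bounds imply \eqref{v2}.

\emph{Step 3.} For $t\ge t_1$, with $t_1$ large, $v$ lies in a fixed compact subset of $I$. By \eqref{Fode}, the difference $z=u-F(v)$ satisfies
\[
-\Delta z+\kappa(x)z=F''(v)\,(|\nabla v|^2-v^2),\qquad \kappa=\int_0^1f'(F(v)+sz)\,ds>0 .
\]
Lemma \ref{l:KO}(i) and \eqref{h} give $\kappa\ge1-Ce^{-\gamma_1t}$ for some $\gamma_1>0$.

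Fix $0<\nu\le1/3$ with $9\nu/8<\gamma_1$, and put $Z_1=h-h^{1+\nu}$. For $t_1$ large enough we have $h/2\le Z_1\le h$. Since $\Delta(h^{1+\nu})\ge(1+\nu)h^{1+\nu}$, we also have
\[
-\Delta Z_1+\kappa Z_1\ge\nu h^{1+\nu}-Ce^{-\gamma_1t}h\ge\tfrac\nu2h^{1+\nu}\ge ce^{-3t/2}.
\]
On $\{t=t_1\}$, \eqref{up0} and \eqref{v1} give $|z|\le C\delta\le C'\delta Z_1$. By \eqref{v2} and the maximum principle, $|z|\le C\delta Z_1$ for $t\ge t_1$.

In the special case, $|v|\asymp\alpha h$, and $\delta\le C\ep\alpha$ by \eqref{dA} and \eqref{smooth}. It remains to note that $F(v)=v+O(v^2)$, and that $h\le C\ep$ for $t\ge2\log(1/\ep)$.
\end{proof}

\section{Dirichlet and Robin boundary conditions}\label{s:robin}

We now replace the boundary condition in \eqref{P} by
\begin{equation}\label{Robin}
u+b\,\p_nu=\zeta\quad\text{on }\Sigma .
\end{equation}
Here the constant $b\ge0$ is the thickness of a Stern layer, and $\zeta$ is a periodic Lipschitz function. The case $b=0$ is that of an imposed surface potential.

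Define $A$ by $F(A)+b\,\Gamma(A)=\zeta$, and put $\alpha=\sup|A|$. Let $w$ solve the equation in \eqref{cyl} with the condition \eqref{Robin}. In \eqref{Q}, replace $j/q'$ by $bj/(1+bq')$. All other definitions are unchanged.

\begin{theorem}\label{t:robin}
With these definitions, Theorems \ref{t:all}, \ref{t:upper} and \ref{t:lower}, and the estimate of Theorem \ref{t:bulk}, hold for the condition \eqref{Robin}. The constants are independent of $b$ and $\zeta$.
\end{theorem}

\begin{proof}
The map $F+b\Gamma$ is increasing, so $w$ again lies between $P(\inf A,t)$ and $P(\sup A,t)$. The new corrector satisfies $Q-bQ_t=0$ at $t=0$. The factor $bq'/(1+bq')$ and its derivative are bounded uniformly in $b$, by \eqref{q}. Hence the bounds of Lemma \ref{l:Q} still hold.

In Proposition \ref{p:loc}, replace \eqref{h2} by
\begin{equation}\label{h3}
|W+b\,\p_nW-\zeta|\le\eta'(1+b/\rho).
\end{equation}
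For large $C_1$, the same barrier satisfies
\[
U+b\,\p_nU-\zeta\ge\mu_1/2+4bc_2\mu_1/\rho-\eta'(1+b/\rho)\ge0 ,
\]
and the rest of that proof is unchanged.

In the proof of Theorem \ref{t:all}, identity \eqref{weak} holds with $(\zeta-\hat w)/b$ in place of $g$ if $b>0$. If $b=0$, it holds for test functions that vanish on $\Sigma$. In both cases $W+b\,\p_nW-\zeta=-\psi$, which gives \eqref{h3}. The extra boundary term in the energy estimate is nonnegative.

In the proof of Theorem \ref{t:upper}, we have $W+b\,\p_nW-\zeta=(F+b\Gamma)(\tilde A)-(F+b\Gamma)(A)$. This is at most $C\eta_1(1+b/\rho)$ in absolute value, so \eqref{h3} holds again. The proofs of Theorems \ref{t:lower} and \ref{t:bulk} make no further use of the boundary condition.
\end{proof}

\begin{remark}\rm
If $\zeta$ is constant on each wall, then $\E=\omega=0$, and so $|u-u_1|\le C\ep^2e^{-\gamma t}$. For the classical PB nonlinearity in a periodic pore, this sharpens the remainder $o(\ep)$ in the expansion of the potential given in \cite{LL}. It also makes that remainder uniform in $b$ and $\zeta$.
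\end{remark}

\begin{remark}\rm
Estimate \eqref{two} determines the error of $u_0$ only up to the additive term $\ep\alpha$. Corollary \ref{c:pattern}(iii) removes this ambiguity for fixed patterns, but we do not remove it in general. Walls with corners, and the limit of small $\beta$, are not treated here.
\end{remark}

\end{document}
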